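\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\haj}{Haj{\l}asz}

\begin{document}

\title[One-sided Rellich inequality and an obstacle problem]
{The endpoint one-sided Rellich inequality via an obstacle problem}
\author{Claude}
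\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\ge1$, be a bounded open set whose boundary is
uniformly $n$-rectifiable. We give a short variational proof of Gallegos's inequality
\[
\|\partial_\nu u_f\|_{\mathcal M}\lesssim\|\nabla_Hf\|_{L^1(\pom)},
\qquad f\in\Lip(\pom),
\]
which bounds the total variation of the normal derivative of the harmonic extension
$u_f$ by the \haj{} gradient of $f$. We extend $f$ by solving one double obstacle
problem, and estimate this extension by one domain variation. The proof uses no
Lipschitz subdomains, no Hardy spaces and no corkscrew condition. We also recover
the solvability of the regularity problem in weak $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the $L^1$ one-sided Rellich inequality of
J.\,M.~Gallegos \cite{Ga}. It is an endpoint version of the $L^p$ inequalities of
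M.~Mourgoglou and X.~Tolsa \cite{MT}. Unlike those, it holds whenever the boundary
is uniformly rectifiable, however poorly connected the domain may be.

The proof in \cite{Ga} rests on four substantial results: the decomposition of the
domain into Lipschitz subdomains from \cite[Section 3]{MT}, the Hardy space
estimates of Dahlberg and Kenig \cite{DK} in each subdomain, the duality between
$H^1$ and $BMO$, and the atomic decomposition of \haj{} spaces from \cite{GMT}.
We use none of them. From the theory of uniform rectifiability we take only the
approximation of the boundary by Lipschitz graphs, in its standard corona form.
From the theory of harmonic functions we take only the Dirichlet principle, the
maximum principle and the interior gradient estimate.

\subsection{Definitions}
A compact set $E\subset\R^{n+1}$ of positive diameter, with surface measure
$\sigma=\HH^n|_E$, is \emph{uniformly $n$-rectifiable} if there is $C_0\geq 1$ with
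the following property. For all $x\in E$ and $0<r\le\diam E$ there is a
$C_0$-Lipschitz map $\gamma$, from the ball $B_n(0,r)\subset\R^n$ to $\R^{n+1}$,
such that
\[
C_0^{-1}r^n\le\sigma\big(B(x,r)\cap\gamma(B_n(0,r))\big)\le\sigma(B(x,r))\le C_0r^n .
\]
In particular $E$ is $n$-Ahlfors regular.

Let $\Omega$ be a bounded open set with such a boundary, and let
$\sigma=\HH^n|_\pom$. A measurable function $g\ge0$ is a \emph{\haj{} gradient}
\cite{Ha} of $f:\pom\to\R$ if
\[
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))\quad\text{for $\sigma$-a.e. }x,y\in\pom .
\]
We write $\|\nabla_Hf\|_{L^1(\sigma)}$ for the infimum of $\|g\|_{L^1(\sigma)}$ over
all such $g$.

For $f\in\Lip(\pom)$, let $u_f$ be the harmonic function in $\Omega$ that is
continuous up to the boundary and equals $f$ there. Its \emph{weak normal
derivative} is the functional
\[
\partial_\nu u_f(\phi)=\int_\Omega\nabla u_f\cdot\nabla\widetilde\phi\,dx,
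\qquad\phi\in\Lip(\pom),
\]
where $\widetilde\phi$ is any Lipschitz extension of $\phi$. The total variation
of a measure is denoted by $\|\cdot\|_{\mathcal M}$.

For a fixed aperture $\alpha>0$, the \emph{nontangential maximal function} $N(u)(\xi)$
is the supremum of $|u|$ over
$\{x\in\Omega:|x-\xi|<(1+\alpha)\dist(x,\pom)\}$. Finally, $\Omega$ is a
\emph{corkscrew domain} if, for some $c>0$, every set $\Omega\cap B(\xi,r)$ with
$\xi\in\pom$ and $0<r<2\diam\Omega$ contains a ball of radius $cr$.

\subsection{Main results}
The following is \cite[Theorem 1.1]{Ga}, without the corkscrew condition assumed
there.

\begin{theorem}\label{thm:rellich}
Let $\Omega\subset\R^{n+1}$, $n\ge1$, be a bounded open set with uniformly
$n$-rectifiable boundary. For every $f\in\Lip(\pom)$, the functional
$\partial_\nu u_f$ is given by a finite signed Radon measure on $\pom$, and
\[
\|\partial_\nu u_f\|_{\mathcal M}\le C\,\|\nabla_Hf\|_{L^1(\sigma)},
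\]
where $C$ depends only on $n$ and $C_0$.
\end{theorem}

As a consequence we recover \cite[Theorem 1.6]{Ga}, the solvability of the
regularity problem in weak $L^1$.

\begin{theorem}\label{thm:weak}
Let $\Omega\subset\R^{n+1}$ be a bounded corkscrew domain with uniformly
$n$-rectifiable boundary. For every $f\in\Lip(\pom)$,
\[
\|N(\nabla u_f)\|_{L^{1,\infty}(\sigma)}\lesssim\|\nabla_Hf\|_{L^1(\sigma)} .
\]
\end{theorem}

We do not revisit the converse results and counterexamples of \cite{Ga}.

\subsection{Historical remarks}
Jerison and Kenig \cite{JK} brought the Rellich identity to bear on Lipschitz
domains, and Verchota \cite{V} and Dahlberg and Kenig \cite{DK} went on to solve the
regularity problem there. Mourgoglou and Tolsa \cite{MT} reached rough domains by
means of an ``almost harmonic extension'' of the boundary data, which they glued
together from solutions in Lipschitz subdomains. Their method was carried over to
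variable coefficients in \cite{MPT} and to the present endpoint in \cite{Ga}; see
\cite{To} for a survey. Smooth extensions of \haj{} functions, with square function
bounds on the Hessian, are constructed in \cite{AMV}.

From \cite{MT,Ga} we keep the plan of arguing by duality and of choosing a good
extension of $f$. Our other tools are classical. Obstacles given by the distance to
the boundary appear in the work of Brezis and Sibony \cite{BS} on elastic-plastic
torsion. The comparison with translates in Lemma \ref{lem:lip} is a standard device
of the calculus of variations, and domain variations are the usual weak form of
Rellich--Pohozaev identities. The functions $d_R$ of Lemma \ref{lem:field} are
those of David and Semmes \cite{DS1}, and the field built there is analogous to the
$\varepsilon$-approximants of \cite{HMM}. The truncation in Section
\ref{sec:measure} goes back, in this setting, to \cite{Ha}, and is the usual route
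to atomic decompositions such as that of \cite{GMT}. What appears to be new is the
use of the obstacle problem to produce the extension, together with its estimate
in Lemma \ref{lem:variation}.

\subsection{Strategy of the proofs}
By duality we must bound $\int_\Omega\nabla v\cdot\nabla w$, where $w$ is a bounded
harmonic function and $v$ is an extension of $f$ that we are free to choose. Let
$F$ be a $1$-Lipschitz extension and let $\delta$ be the distance to the boundary.
We take for $v$ the function of least energy with $|v-F|\le6\delta$. Unlike $u_f$,
it is Lipschitz.

Suppose that a vector field $X$ points away from the boundary. Composing $v$ with
$x\mapsto x-tX(x)$ then leaves a gap of size $t|X|$ between the function and both
obstacles, and costs at most $Ct\int|DX|$ in energy. Any perturbation that fits in
this gap is admissible, and minimality gives
$\int|X|\,|\Delta v|\lesssim\int|DX|$ in the weak sense. Uniform rectifiability is
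needed only to supply a field $X$ with $\int|DX|\lesssim\sigma(\pom)$ and with
$|X|\ge1$ on most of the domain.

\section{Preliminaries}
\noindent\textbf{Notation:} The constants in $\lesssim$ and $\approx$ depend only on
$n$ and $C_0$, and also on the aperture when $N$ is involved.

\subsection{Harmonic functions}
Let $G$ be a bounded open set and let $w\in W^{1,2}(G)$ be harmonic. Then
\begin{equation}\label{eq:orth}
\int_G\nabla u\cdot\nabla w\,dx=0\quad\text{for all }u\in W^{1,2}_0(G).
\end{equation}
This applies in particular to Lipschitz functions $u$ that vanish on $\partial G$.
We also have the interior estimate
$|\nabla w(x)|\lesssim\|w\|_\infty/\dist(x,\partial G)$.

Ahlfors regular boundaries are Wiener regular, so $u_f$ exists. It satisfies
$\|u_f\|_\infty\le\|f\|_\infty$, and $u_f-F\in W^{1,2}_0(\Omega)$ for every
Lipschitz extension $F$ of $f$ \cite[Corollary 9.29]{HKM}.

\subsection{Dyadic lattice and corona decomposition}
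Let $E$ be compact and uniformly $n$-rectifiable. Its dyadic lattice
$\DD=\bigcup_{j\ge j_0}\DD^j$ from \cite{DS2} is a sequence of nested partitions of
$E$ into Borel sets. A cube $Q\in\DD^j$ has side length $\ell(Q)=2^{-j}$ and
satisfies $\diam Q\le\ell(Q)$ and $\sigma(Q)\approx\ell(Q)^n$. Cubes of different
generations are regarded as different. We arrange that
$\diam E\le2^{-j_0}\lesssim\diam E$ by adding, if necessary, boundedly many initial
generations equal to $\{E\}$; these are placed in the family $\mathcal B$ below.

\begin{theorem}[{\cite{DS1,DS2}, \cite[Lemma 2.2]{HMM}}]\label{thm:corona}
The lattice $\DD$ is the disjoint union of a family $\mathcal B$ and of families
$\TT(R)$, $R\in\Top\subset\DD$, with the following properties.
\begin{itemize}
\item[(i)] $\TT(R)$ consists of $R$ and some of its descendants. If it contains
$Q$, it contains every cube between $Q$ and $R$.
\item[(ii)] $\sum_{Q\in\mathcal B\cup\Top}\sigma(Q)\lesssim\sigma(E)$.
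\item[(iii)] For each $R\in\Top$ there is a graph $\Gamma_R$ of a
$\frac1{100}$-Lipschitz function over a hyperplane such that, if $Q\in\TT(R)$,
$y\in E\cup\Gamma_R$ and $\dist(y,Q)\le24\,\ell(Q)$, then $y$ is within
$\ell(Q)/100$ of both $E$ and $\Gamma_R$.
\end{itemize}
\end{theorem}

This is the bilateral corona decomposition with particular parameters. The
standing assumption $n\ge2$ of \cite{HMM} plays no role in it: it is obtained there
by combining the corona decomposition and the bilateral weak geometric lemma of
David and Semmes, both valid for $n\ge1$.

To localize we use the following observation.

\begin{lemma}\label{lem:sphere}
If $B$ is a closed ball of radius $r\lesssim\diam E$, then
$E_B=(E\cap B)\cup\partial B$ is uniformly $n$-rectifiable, with constant
$\lesssim1$.
\end{lemma}

\begin{proof}
The upper bound on the measure is clear. Let $x\in E_B$ and $0<t\le2r$. If
$\dist(x,\partial B)\ge t/2$, then $x\in E$ and $E_B\supset E\cap B(x,t/2)$.
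Otherwise $E_B\cap B(x,t)$ contains $\partial B\cap B(y,t/2)$ for some
$y\in\partial B$. In both cases $E_B\cap B(x,t)$ contains a piece of a Lipschitz
image of measure $\gtrsim t^n$.
\end{proof}

\subsection{Layer potentials}
This subsection is needed only for Theorem \ref{thm:weak}. Let $\mathcal E$ be the
fundamental solution of $-\Delta$. If $\pom$ is uniformly $n$-rectifiable and $\mu$
is a finite signed measure on $\pom$, then
\begin{equation}\label{eq:riesz}
\|N(\nabla\mathcal E*\mu)\|_{L^{1,\infty}(\sigma)}\lesssim\|\mu\|_{\mathcal M}.
\end{equation}
For $\mu\ll\sigma$ this is \cite[Proposition 3.20]{HMT}. The general case follows by
Fatou's lemma, since the measures
$\mu_j=\sum_{Q\in\DD^j}\frac{\mu(Q)}{\sigma(Q)}\,\sigma|_Q$ satisfy
$\|\mu_j\|_{\mathcal M}\le\|\mu\|_{\mathcal M}$ and
$\nabla\mathcal E*\mu_j\to\nabla\mathcal E*\mu$ pointwise in $\Omega$.

\section{Proof of Theorems \ref{thm:rellich} and \ref{thm:weak}}

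The main step is the following estimate.

\begin{proposition}\label{prop:main}
Let $E\subset\R^{n+1}$ be compact and uniformly $n$-rectifiable, and let $G$ be a
bounded open set with $\partial G\subset E$ and $G\cap E=\varnothing$. If
$w\in W^{1,2}(G)$ is harmonic with $|w|\le1$, and $F\in\Lip(\R^{n+1})$, then
\[
\Big|\int_G\nabla F\cdot\nabla w\,dx\Big|\lesssim\Lip(F)\,\HH^n(E).
\]
\end{proposition}

We keep this setting until the proposition is proved, and write $\sigma=\HH^n|_E$.
We may assume that $F$ is $1$-Lipschitz. After truncating it at $\pm(L-|x|)_+$ with
$L$ large, we may also assume that it has compact support. Put
$\delta(x)=\dist(x,\R^{n+1}\setminus G)$. For $x\in G$ we have
$\delta(x)=\dist(x,E)\le\diam E$, and we fix a point $\xi_x\in E$ with
$|x-\xi_x|=\delta(x)$.

\subsection{An almost harmonic extension from an obstacle problem}
Let
\[
J(u)=\int_{\R^{n+1}}|\nabla u|^2\,dx,\qquad
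\mathcal K=\{u\in W^{1,2}(\R^{n+1}):|u-F|\le6\delta\ \text{ a.e.}\}.
\]
The set $\mathcal K$ is nonempty, closed, convex and bounded in $L^2$, and $J$ is
strictly convex on it. So $J$ has a unique minimizer $v\in\mathcal K$.

\begin{lemma}\label{lem:lip}
The function $v$ has a $7$-Lipschitz representative.
\end{lemma}

\begin{proof}
Fix $z\in\R^{n+1}$ and set
\[
a(x)=\max\{v(x),\,v(x+z)-7|z|\},\qquad b(x)=\min\{v(x),\,v(x-z)+7|z|\}.
\]
The obstacles $F\pm6\delta$ are $7$-Lipschitz and compactly supported, so
$a,b\in\mathcal K$. The function $b(\cdot+z)-7|z|$ is the minimum of the two
functions whose maximum is $a$. Hence $J(a)+J(b)=2J(v)$, and both $a$ and $b$ are
minimizers. By uniqueness $a=v$, that is, $v(x+z)\le v(x)+7|z|$ for a.e.\ $x$.
Since $z$ is arbitrary, the lemma follows.
\end{proof}

From now on $v$ denotes this representative. Then $|v-F|\le6\delta$ everywhere, and
in particular $v=F$ on $\partial G$.

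\subsection{Estimates on the extension}

\begin{definition}
A Lipschitz vector field $X:\R^{n+1}\to\R^{n+1}$ with compact support in $G$ is
\emph{transversal} if
\[
X(x)\cdot(x-\xi_x)\ge\tfrac12\,|X(x)|\,\delta(x)\quad\text{for all }x\in G.
\]
\end{definition}

\begin{lemma}\label{lem:variation}
If $X$ is transversal and $\varphi$ is a Lipschitz function with
$|\varphi|\le|X|$, then
\[
\Big|\int\nabla v\cdot\nabla\varphi\,dx\Big|\lesssim\int|DX|\,dx .
\]
\end{lemma}

\begin{proof}
Let $t>0$ be so small that $t\Lip(X)\le\frac12$ and $t|X|\le\delta/3$ everywhere.
Then $\Phi_t(x)=x-tX(x)$ is a bi-Lipschitz map of $\R^{n+1}$ onto itself. We claim
that
\[
v_t=v\circ\Phi_t-t\varphi\in\mathcal K .
\]
Outside $G$ we have $v_t=v$. For $x\in G$, write $\delta=\delta(x)$ and
$s=t|X(x)|\le\delta/3$. By transversality,
\[
\delta(\Phi_t(x))^2\le|x-\xi_x-tX(x)|^2\le\delta^2-s\delta+s^2\le(\delta-s/3)^2 .
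\]
The claim follows, because
\[
|v_t(x)-F(x)|\le6\,\delta(\Phi_t(x))+|F(\Phi_t(x))-F(x)|+t|\varphi(x)|
\le(6\delta-2s)+s+s=6\delta .
\]

Next, the chain rule, a change of variables and Lemma \ref{lem:lip} give
\[
J(v\circ\Phi_t)-J(v)
\le\int|(\nabla v)\circ\Phi_t|^2\,\big(\|D\Phi_t\|^2-\det D\Phi_t\big)\,dx
\le Ct\int|DX|\,dx,
\]
where $\|\cdot\|$ is the operator norm and $C=C(n)$. Expanding the inequality
$J(v)\le J(v_t)$ and dividing by $t$, we obtain
\[
2\int\nabla(v\circ\Phi_t)\cdot\nabla\varphi\,dx\le C\int|DX|\,dx+tJ(\varphi).
\]
As $t\to0$, the functions $v\circ\Phi_t$ are uniformly Lipschitz and converge
uniformly to $v$, so their gradients converge weak-$*$ in $L^\infty$ to $\nabla v$.
We let $t\to0$, and then repeat the argument with $-\varphi$.
\end{proof}

\subsection{Construction of a transversal field}

\begin{lemma}\label{lem:field}
For every $\epsilon>0$ there is a transversal field $X$ such that, with a constant
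independent of $\epsilon$,
\[
\int|DX|\,dx+\int_{\{\delta\ge\epsilon,\ |X|<1\}}\frac{dx}{\delta}\lesssim\sigma(E).
\]
\end{lemma}

\begin{proof}
Let $\theta(s)=\min\{1,(4-s)_+\}$, so that $\theta(s)=1$ for $s\le3$ and
$\theta(s)=0$ for $s\ge4$. For each of the finitely many $R\in\Top$ with
$\ell(R)\ge\epsilon$, define
\[
d_R(x)=\min_{Q\in\TT(R),\ \ell(Q)\ge\epsilon}\big(\dist(x,Q)+\ell(Q)\big),\qquad
\eta_R=\theta\Big(\frac{d_R}{\delta}\Big)\,\theta\Big(\frac{\delta}{\ell(R)}\Big)
\ \text{ in }G,
\]
and $\eta_R=0$ outside $G$. The function $d_R$ is $1$-Lipschitz and
$d_R\ge\epsilon$, so $\eta_R$ is Lipschitz with compact support in $G$.

Suppose that $\eta_R(x)>0$, and write $\delta=\delta(x)$. Then $\delta<4\ell(R)$, and
some $Q\in\TT(R)$ satisfies $\dist(x,Q)<4\delta$ and $\ell(Q)<4\delta$. Take such a
$Q$ with $\ell(Q)$ largest. By Theorem \ref{thm:corona}(i), either $Q=R$ or
$\ell(Q)\ge2\delta$, and in both cases $\ell(Q)>\delta/4$. Thus $B(x,2\delta)$ lies
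within distance $24\,\ell(Q)$ of $Q$. It follows that
\begin{equation}\label{eq:location}
B(x,2\delta)\subset U_R:=\{y:\dist(y,R)\le24\,\ell(R)\}
\end{equation}
and, by Theorem \ref{thm:corona}(iii), that
\begin{equation}\label{eq:close}
\text{each point of $(E\cup\Gamma_R)\cap B(x,2\delta)$ is within $\delta/25$ of both
$E$ and $\Gamma_R$.}
\end{equation}

\smallskip\noindent\emph{The field of one tree.}
Choose coordinates in which $\Gamma_R=\{h=0\}$, where $h(y)=y_{n+1}-A(y')$ and
$\Lip(A)\le\frac1{100}$, and let $e$ be the last coordinate vector. Let $x$ be as
above. By \eqref{eq:close}, $|h(\xi_x)|\le\frac2{25}\delta$. Also
$|h(x)|\ge\frac{24}{25}\delta$: otherwise \eqref{eq:close}, applied to the point
$x-h(x)e\in\Gamma_R$, would give $\dist(x,E)<\delta$. Therefore
\[
\sgn(h(x))\;e\cdot(x-\xi_x)\ge|h(x)|-|h(\xi_x)|-\frac{\delta}{100}\ge\frac\delta2 .
\]
In particular $\eta_R$ vanishes on $\Gamma_R$. So the field
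$X_R=\eta_R\sgn(h)\,e$ is Lipschitz, with $|DX_R|=|\nabla\eta_R|$ a.e., and it is
transversal.

We claim that
\begin{equation}\label{eq:tree}
\int|\nabla\eta_R|\,dx\lesssim\sigma(R).
\end{equation}
Almost everywhere, $|\nabla\eta_R|\lesssim1/\delta$, and $\nabla\eta_R=0$ outside the
union of
\[
T_1=\{\eta_R>0,\ \delta\ge3\ell(R)\}\quad\text{and}\quad
T_2=\{\eta_R>0,\ d_R\ge3\delta\}.
\]
Since $T_1\subset U_R$, we have
$\int_{T_1}dx/\delta\lesssim\ell(R)^n\approx\sigma(R)$. For $x\in T_2$ we have
$3\delta(x)\le d_R(x)\le4\delta(x)$. Hence every $\xi\in B(x,2\delta(x))$ satisfies
$\delta(x)\le d_R(\xi)\le6\delta(x)$, and it lies in $U_R$ by \eqref{eq:location}.
Using $\sigma(B(x,2\delta(x)))\gtrsim\delta(x)^n$ and Fubini's theorem, we get
\[
\int_{T_2}\frac{dx}{\delta}
\lesssim\int_{T_2}\frac{\sigma(B(x,2\delta(x)))}{\delta(x)^{n+1}}\,dx
\lesssim\int_{U_R}\frac{|B(\xi,2d_R(\xi))|}{d_R(\xi)^{n+1}}\,d\sigma(\xi)
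\lesssim\sigma(R).
\]
This proves \eqref{eq:tree}.

\smallskip\noindent\emph{Summing over the trees.}
Let $X=2\sum_RX_R$. For $x\in G$,
\[
X(x)\cdot(x-\xi_x)\ge\delta(x)\sum_R\eta_R(x)\ge\tfrac12\,|X(x)|\,\delta(x).
\]
So $X$ is transversal, and $|X|\ge\sum_R\eta_R$. By \eqref{eq:tree} and Theorem
\ref{thm:corona}(ii), $\int|DX|\,dx\lesssim\sigma(E)$.

Finally, suppose that $\delta(x)\ge\epsilon$, and let $Q$ be the cube with
$\xi_x\in Q$ and $\delta(x)\le\ell(Q)<2\delta(x)$. If $Q\in\TT(R)$ for some $R$, then
$d_R(x)\le3\delta(x)$ and $\delta(x)\le\ell(R)$, so that $|X(x)|\ge\eta_R(x)=1$.
Consequently
\[
\{\delta\ge\epsilon,\ |X|<1\}\subset
\bigcup_{Q\in\mathcal B}\{x:\dist(x,Q)\le\ell(Q)<2\delta(x)\}.
\]
The integral of $1/\delta$ over the set indexed by $Q$ is
$\lesssim\ell(Q)^n\approx\sigma(Q)$, and Theorem \ref{thm:corona}(ii) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
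Take $X$ from Lemma \ref{lem:field} and let $\zeta=\min\{1,|X|\}$. The function
$\zeta w$, extended by zero, is Lipschitz and satisfies $|\zeta w|\le|X|$. Since
$v=F$ on $\partial G$, \eqref{eq:orth} gives
\[
\int_G\nabla F\cdot\nabla w=\int_G\nabla v\cdot\nabla w
=\int_G\nabla v\cdot\nabla(\zeta w)-\int_Gw\,\nabla v\cdot\nabla\zeta
+\int_G(1-\zeta)\,\nabla v\cdot\nabla w .
\]
We apply Lemma \ref{lem:variation} to the first term. In the other two we use
$|\nabla v|\le7$, $|\nabla\zeta|\le|DX|$ and $|\nabla w|\lesssim1/\delta$. This yields
\[
\Big|\int_G\nabla F\cdot\nabla w\Big|\lesssim
\int|DX|+\int_{\{\delta\ge\epsilon,\ |X|<1\}}\frac{dx}\delta
+\int_{G\cap\{\delta<\epsilon\}}|\nabla w| .
\]
The first two terms are $\lesssim\sigma(E)$. The last one tends to $0$ with
$\epsilon$, because $\nabla w\in L^1(G)$.
\end{proof}

\subsection{The weak normal derivative is a Radon measure}\label{sec:measure}
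It remains to pass from Lipschitz constants to \haj{} gradients. Let $\Omega$ be as
in Theorem \ref{thm:rellich} and let $\sigma=\HH^n|_\pom$. Fix $\phi\in\Lip(\pom)$
with $|\phi|\le1$, let $w=u_\phi$, and put
\[
\Lambda(F)=\int_\Omega\nabla F\cdot\nabla w\,dx,\qquad F\in\Lip(\R^{n+1}).
\]

\begin{lemma}\label{lem:local}
Let $Z\subset\pom$ be closed, and let $F\in\Lip(\R^{n+1})$ vanish on $Z$. Then
\[
|\Lambda(F)|\lesssim\Lip(F)\,\sigma(\pom\setminus Z).
\]
\end{lemma}

\begin{proof}
If $Z=\varnothing$, this is Proposition \ref{prop:main} with $G=\Omega$ and $E=\pom$.
Otherwise, take a Whitney partition of unity $(\chi_j)$ of $\R^{n+1}\setminus Z$.
Thus $\chi_j$ is supported in a closed ball $B_j$ of radius
$r_j\approx\dist(B_j,Z)$, $|\nabla\chi_j|\lesssim1/r_j$, and the balls $2B_j$ avoid
$Z$ and have bounded overlap. Since $|F|\lesssim r_j\Lip(F)$ on $B_j$, we have
$\Lip(\chi_jF)\lesssim\Lip(F)$. By dominated convergence,
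$\Lambda(F)=\sum_j\Lambda(\chi_jF)$.

If $B_j$ misses $\pom$, then $\Lambda(\chi_jF)=0$ by \eqref{eq:orth}. If $B_j$ meets
$\pom$, then $r_j\lesssim\diam\pom$. By Lemma \ref{lem:sphere} we may apply
Proposition \ref{prop:main} with $G=\Omega\cap\operatorname{int}B_j$ and
$E=(\pom\cap B_j)\cup\partial B_j$, which gives
\[
|\Lambda(\chi_jF)|\lesssim\Lip(F)\,r_j^n\lesssim\Lip(F)\,\sigma(2B_j).
\]
The lemma follows by summing over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rellich}]
Let $g\in L^1(\sigma)$ be a \haj{} gradient of $f$. Fix
$\lambda_0>\|g\|_{L^1(\sigma)}/\sigma(\pom)$ and put $\lambda_k=2^k\lambda_0$. Let
$Z_k$ be the support of the restriction of $\sigma$ to $\{g\le\lambda_k\}$. These
closed sets are nonempty and increasing, and
$\sigma(\pom\setminus Z_k)\le\sigma(\{g>\lambda_k\})$. Being continuous, $f$ is
$2\lambda_k$-Lipschitz on $Z_k$.

Choose $m\geq1$ with $2\lambda_m\ge\Lip(f)$. For $0\le k<m$, let $F_k$ be a
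$2\lambda_k$-Lipschitz extension of $f|_{Z_k}$ to $\R^{n+1}$, and let $F_m$ be a
$2\lambda_m$-Lipschitz extension of $f$. Then $F_{k+1}-F_k$ is
$6\lambda_k$-Lipschitz and vanishes on $Z_k$. We apply Lemma \ref{lem:local} to these
differences, and to $F_0$ with $Z=\varnothing$:
\[
|\Lambda(F_m)|\lesssim\lambda_0\,\sigma(\pom)
+\sum_{k\ge0}\lambda_k\,\sigma(\{g>\lambda_k\})
\le\lambda_0\,\sigma(\pom)+2\|g\|_{L^1(\sigma)} .
\]
Since $\widetilde\phi-w$ and $u_f-F_m$ belong to $W^{1,2}_0(\Omega)$, two applications
of \eqref{eq:orth} show that
\[
\partial_\nu u_f(\phi)=\int_\Omega\nabla u_f\cdot\nabla w\,dx=\Lambda(F_m).
\]
Taking the infimum over $\lambda_0$ and $g$, and using homogeneity in $\phi$, we
conclude that
\[
|\partial_\nu u_f(\phi)|\lesssim\|\nabla_Hf\|_{L^1(\sigma)}\,\|\phi\|_\infty
\quad\text{for all }\phi\in\Lip(\pom).
\]
Lipschitz functions are dense in $C(\pom)$, so the Riesz representation theorem
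completes the proof.
\end{proof}

\subsection{Solvability in weak $L^1$}
We apply Theorem \ref{thm:rellich} on both sides of $\pom$ at once, so that no double
layer potential is needed.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $r=\diam\Omega=\diam\pom$, and let $g\in L^1(\sigma)$ be a \haj{} gradient of
$f$. After subtracting a constant we may assume that $\int f\,d\sigma=0$, and then
$\|f\|_{L^1(\sigma)}\le2r\|g\|_{L^1(\sigma)}$. Let $B$ be an open ball of radius $2r$
centered on $\pom$, and let $\Omega'=B\setminus\pom$. By Lemma \ref{lem:sphere},
$\partial\Omega'=\pom\cup\partial B$ is uniformly $n$-rectifiable. Extend $f$ by zero
to $\partial B$. The function equal to $g+|f|/r$ on $\pom$ and to $0$ on $\partial B$
is a \haj{} gradient of this extension.

Let $U$ solve the Dirichlet problem in $\Omega'$ with these data, and set $U=0$
outside $B$. Then $U\in W^{1,2}(\R^{n+1})$, and $U=u_f$ in $\Omega$ by the maximum
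principle. As $\partial\Omega'$ has Lebesgue measure zero, Theorem \ref{thm:rellich}
for $\Omega'$ says that $\mu=-\Delta U$ is a measure on $\partial\Omega'$ with
$\|\mu\|_{\mathcal M}\lesssim\|g\|_{L^1(\sigma)}$. Since $U$ has compact support,
$U=\mathcal E*\mu$. The part of $\mu$ on $\partial B$ contributes at most
$Cr^{-n}\|\mu\|_{\mathcal M}$ to $|\nabla U|$ in $\Omega$, and
$\sigma(\pom)\lesssim r^n$. The part on $\pom$ is controlled by \eqref{eq:riesz}.
\end{proof}

\end{document}
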